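\documentclass[letterpaper]{amsart}
\usepackage{amssymb,tikz-cd,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\phi\varphi
\let\epsilon\varepsilon
\def\Z{\mathbb Z}
\def\kk{\Bbbk}
\def\K{\mathbf K}
\def\B{\mathbf B}
\def\J{\mathcal J}
\def\ZZ{\mathcal Z}
\def\KK{\mathcal K}
\def\pair#1{\langle#1\rangle}
\def\ps#1{[\![#1]\!]}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of naturality]{Cohomology of smooth toric varieties:\\ a short proof of naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz and Fu described, in terms of Koszul complexes, the maps induced in cohomology by toric morphisms of smooth toric varieties and of partial quotients of moment-angle complexes. We give a short proof that rests on evaluating cochains on a single power series of chains. If $2$ is invertible in the coefficient ring, we obtain their theorem as stated. Their formula for general coefficients needs a correction: it is the linear part of an exponential, and an example shows that the higher terms cannot be omitted. We prove the corrected formula in full generality.
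\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a smooth toric variety can be computed from its fan, and a toric morphism is given by a map of fans. One would like to read off the induced map in cohomology from these data. For varieties that need not be compact, this problem was addressed by Franz and Fu~\cite{FF}. The purpose of this note is to give a short proof of their main theorem and to correct its formula for general coefficients. We state the results for toric varieties here. As in~\cite{FF}, they are proved for all partial quotients of moment-angle complexes over simplicial posets.

Fix a principal ideal domain~$\kk$ as coefficient ring. Let $X_\Sigma$ be a smooth toric variety with lattice~$N$, compact torus~$L$ and primitive ray generators $x_v\in N$. Let $\kk[\Sigma]$ be the Stanley--Reisner ring, with generators~$t_v$ of degree~$2$. The Koszul complex
\begin{equation}\label{eq:koszul}
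\K_\Sigma=H^*(L)\otimes\kk[\Sigma],\qquad d=-\sum_v\iota(x_v)\otimes t_v,
\end{equation}
where $\iota$ denotes contraction, computes $\Tor_{H^*(BL)}(\kk,\kk[\Sigma])$. Franz~\cite{F:prod} constructed an isomorphism
\[
\Psi_\Sigma\colon H^*(X_\Sigma)\to H^*(\K_\Sigma)
\]
that takes the cup product to a twisted product. If $2$ is invertible in~$\kk$, he also constructed a variant~$\tilde\Psi_\Sigma$ that takes it to the canonical product.

A toric morphism $\phi\colon X_{\Sigma'}\to X_\Sigma$, given by $A\colon N'\to N$, induces maps $\phi^*\colon H^*(L)\to H^*(L')$ and $\tilde\phi^*\colon\kk[\Sigma]\to\kk[\Sigma']$. To describe the latter, write $Ax_{v'}=\sum_v a_v^{v'}x_v$ in terms of the rays of the smallest cone containing $Ax_{v'}$. Then $\tilde\phi^*(t_v)=\sum_{v'}a_v^{v'}t_{v'}$.

\begin{theorem}[Franz--Fu]\label{thm:two}
If $2$ is invertible in~$\kk$, then $\tilde\Psi_\Sigma$ and $\tilde\Psi_{\Sigma'}$ identify the map $H^*(X_\Sigma)\to H^*(X_{\Sigma'})$ with the one induced by $\phi^*\otimes\tilde\phi^*\colon\K_\Sigma\to\K_{\Sigma'}$.
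\end{theorem}

The isomorphism $\Psi_\Sigma$ depends on a basis $x_1,\dots,x_n$ of~$N$. We write $\alpha_1,\dots,\alpha_n$ for the dual basis and $u^i=\alpha_i(u)$ for $u\in N$. The twisted product on~$\K_\Sigma$ is the associative $\kk[\Sigma]$-bilinear product such that $\alpha_{i_1}*\dots*\alpha_{i_k}=\alpha_{i_1}\cdots\alpha_{i_k}$ for $i_1<\dots<i_k$ and
\begin{equation}\label{eq:star}
\alpha*\beta=\alpha\beta+Q(\alpha,\beta),\qquad Q(\alpha,\beta)=\sum_{i\ge j}\alpha(x_i)\,\beta(x_j)\,q_{ij}
\end{equation}
for $\alpha,\beta\in H^1(L)$. Here
\begin{equation}\label{eq:q}
q_{ii}=\sum_v\binom{x_v^i}{2}t_v,\qquad q_{ij}=\sum_v x_v^i\,x_v^j\,t_v\quad(i>j).
\end{equation}
Let $\Xi\colon H^*(L)\otimes\kk[\Sigma']\to\K_{\Sigma'}$ be the $\kk[\Sigma']$-linear map with
\begin{equation}\label{eq:Xi}
\Xi(\alpha_{i_1}\cdots\alpha_{i_k})=\phi^*(\alpha_{i_1})*\dots*\phi^*(\alpha_{i_k})\qquad(i_1<\dots<i_k).
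\end{equation}
Order the rays of~$\Sigma$ and, following~\cite{FF}, put
\begin{equation}\label{eq:qhat}
\hat q_{ij}=-\sum_{v'}\biggl(\sum_v\binom{a_v^{v'}}{2}x_v^i\,x_v^j+\sum_{v<w}a_v^{v'}a_w^{v'}x_v^i\,x_w^j\biggr)t_{v'}\qquad(i>j).
\end{equation}
We define $\hat\Xi\colon\K_\Sigma\to\K_{\Sigma'}$ by
\begin{equation}\label{eq:Xihat}
\hat\Xi=\Xi\circ\prod_{i>j}\bigl(1+\hat q_{ij}\,\iota(x_i)\,\iota(x_j)\bigr)\circ(1\otimes\tilde\phi^*).
\end{equation}

\begin{theorem}\label{thm:general}
For any~$\kk$, the map $\hat\Xi$ is a chain map, and $\Psi_\Sigma$ and $\Psi_{\Sigma'}$ identify the map $H^*(X_\Sigma)\to H^*(X_{\Sigma'})$ with the one induced by~$\hat\Xi$.
\end{theorem}

This differs from \cite[Thms.~1.4, 6.6, 7.2]{FF}, where the product in~\eqref{eq:Xihat} is replaced by its linear part
\begin{equation}\label{eq:linear}
1+\sum_{i>j}\hat q_{ij}\,\iota(x_i)\,\iota(x_j).
\end{equation}
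The omitted terms involve at least four contractions. The two formulas therefore agree if $n\le3$, in cohomological degrees at most~$3$, and whenever the $\hat q_{ij}$ vanish. \emph{In general, the statement with~\eqref{eq:linear} is false}, see Example~\ref{ex:counter}.

The argument in~\cite{FF} constructs an algebra homotopy between two formality maps for Davis--Januszkiewicz spaces, computes it on iterated $\cup_1$-products, and transfers it to bar constructions and from there to Koszul complexes. An approach to Theorem~\ref{thm:two} through $A_\infty$-maps is sketched in \cite[Rem.~7.13]{FF}. We need none of this, nor the multiplicativity of~$\Psi_\Sigma$. We show that $\Psi_\Sigma$ is given by evaluating cochains on a power series whose coefficients are chains. Up to a boundary, a toric morphism multiplies this series by the exponential of a $2$-chain on the torus, and \eqref{eq:Xihat} is the effect of that exponential.

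Two ingredients go back to older work of Franz. He used divided powers of $2$-chains to change representing loops in \cite[Sec.~5]{F:int}. In~\cite{F:koszul} he compared the twisted Koszul complex of Gugenheim--May~\cite{GM} with the cochains on a torus bundle, equivariantly with respect to the homology of the torus. Proposition~\ref{prop:equiv} is a variant of this comparison that is equivariant with respect to all chains on the torus. The choices of $2$-chains in Section~\ref{sec:appl} are adapted from~\cite{FF}.

Sections~\ref{sec:tori} and~\ref{sec:BT} deal with tori and their classifying spaces. Section~\ref{sec:morph} recalls partial quotients and their morphisms. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:appl} we deduce the two theorems above and give the counterexample.

\section{Chains on tori}\label{sec:tori}

All (co)chains are normalized, and signs are as in \cite[Secs.~2, 3]{F:hga}. In particular, $d\xi=-(-1)^{|\xi|}\,\xi\circ d$ for a cochain~$\xi$. If $\gamma$ is a $2$-cocycle, then the formulas of Hirsch and Steenrod say that the operator $\delta\xi=\xi\cup_1\gamma$ satisfies
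\begin{equation}\label{eq:hirsch}
\delta(\xi\eta)=(\delta\xi)\,\eta+(-1)^{|\xi|}\xi\,\delta\eta,\qquad d\delta\xi+\delta d\xi=\xi\gamma-\gamma\xi.
\end{equation}

From now on $L=BN$ is the simplicial torus of the lattice~$N$. Its $k$-simplices are the words $[u_1,\dots,u_k]$ in elements of~$N$. The complex $C(L)$ is a graded commutative dg bialgebra under the shuffle product and deconcatenation. Every $1$-chain is a cycle with square zero, and $d[x,y]=[x]+[y]-[x+y]$.

The exterior algebra $\Lambda=H_*(L)$ on $x_1,\dots,x_n$ acts on $H^*(L)$ by contractions, with $\iota(xy)=\iota(x)\,\iota(y)$. Define
\begin{equation}\label{eq:mu}
\mu\colon C(L)\to\Lambda,\qquad [u_1,\dots,u_k]\mapsto\sum_{i_1>\dots>i_k}u_1^{i_1}\cdots u_k^{i_k}\,x_{i_1}\cdots x_{i_k}.
\end{equation}
This is a morphism of dgas. It kills boundaries because it is additive in each~$u_s$. It is multiplicative because two disjoint decreasing sequences are merged into a decreasing one by exactly one shuffle. For $a\in C(L)$ we abbreviate $\iota(\mu(a))$ to~$\iota(a)$.

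Consider a finite sum $b=\sum_s r_s[y_s,z_s]$ of $2$-simplices whose coefficients $r_s$ are linear forms in some variables~$t_v$. We put
\[
b(\alpha,\beta)=\sum_s r_s\,\alpha(y_s)\,\beta(z_s)\quad\text{for }\alpha,\beta\in H^1(L),
\qquad
e^b=\prod_s\sum_{k\ge0}r_s^k\,\frac{[y_s,z_s]^k}{k!}.
\]
The first notation is also used for ordinary $2$-chains. The fractions are Cartan's divided powers. They are integral chains because the symmetric group acts freely on the shuffles of $k$ copies of $[y,z]$, changing neither the resulting word nor its sign.

\begin{lemma}\label{lem:exp}
The power series $e^b$ is natural in~$N$ and satisfies
\[
e^{b+b'}=e^b\,e^{b'},\qquad d\,e^b=(db)\,e^b,\qquad
\iota(e^b)=\prod_{i>j}\bigl(1+b(\alpha_i,\alpha_j)\,\iota(x_i)\,\iota(x_j)\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to check this over~$\Z$ with the $r_s$ as indeterminates. Since $C(L;\Z)$ and $H_*(L;\Z)$ are torsion-free, we may then pass to~$\mathbb Q$, where $e^b$ is the usual exponential. For the last identity, note that $\mu(b)=\sum_{i>j}b(\alpha_i,\alpha_j)\,x_ix_j$ and $(x_ix_j)^2=0$.
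\end{proof}

If $L$ acts on a simplicial set~$X$, then $C(L)$ acts on $C(X)$. It also acts on $C^*(X)$ via
\begin{equation}\label{eq:action}
\pair{a\cdot\xi,w}=(-1)^{|a||\xi|}\pair{\xi,a\cdot w},
\end{equation}
and $d(a\cdot\xi)=(-1)^{|a|}a\cdot d\xi$ if $a$ is a cycle. The shuffle map being a morphism of coalgebras, we have
\begin{equation}\label{eq:act-cup}
a\cdot(\xi\eta)=\sum(-1)^{|a''||\xi|}(a'\cdot\xi)(a''\cdot\eta),\qquad\text{where }\Delta a=\sum a'\otimes a''.
\end{equation}
If $X=EL$ and $\gamma$ is a $2$-cochain pulled back from~$BL$, then also
\begin{equation}\label{eq:act-cupone}
a\cdot(\xi\cup_1\gamma)=(-1)^{|a|}(a\cdot\xi)\cup_1\gamma.
\end{equation}
This is the transpose of \cite[Cor.~3.4]{F:hga} for the surjection $(1,2,1)$.

\section{Classifying spaces of tori}\label{sec:BT}

Let $T$ be a simplicial torus and $ET\to BT$ its universal bundle. The space $ET$ has a single vertex~$e_0$. There is a cone operator $S$ on~$ET$, natural in~$T$, with $\partial_0Se=e$ and $\partial_{k+1}Se=S\partial_ke$ for simplices $e$ of positive dimension. On chains it satisfies $SS=0$, $Se_0=0$, and $dS+Sd=1$ in positive degrees, see \cite[Sec.~2.7]{F:hga}. Hence $dS^*+S^*d=1$ on cochains of positive degree. We omit pull-backs along projections from the notation.

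\subsection{A power series of chains}

Let $\theta=\sum_v c_v\,t_v$ with $c_v\in C_1(T)$, so that $d\theta=0$ and $\theta^2=0$. We consider the following power series with coefficients in $C(ET)$:
\[
F_\theta=\sum_{k\ge0}(S\theta)^k e_0 .
\]

\begin{lemma}\label{lem:F}
We have $(d-\theta)F_\theta=0$. If $b=\sum_v b_v\,t_v$ with $b_v\in C_2(T)$ and $db=\theta-\hat\theta$, then
\[
F_\theta-e^bF_{\hat\theta}=(d-\theta)\,U,\qquad\text{where}\quad U=\sum_{k\ge0}(S\theta)^kS\,\bigl(F_\theta-e^bF_{\hat\theta}\bigr).
\]
\end{lemma}

\begin{proof}
Let $w$ be a series of chains of positive degrees with $dw=\theta w$. Put $u=\sum_k(S\theta)^kSw$ and $r=du-\theta u-w$. From $u=S(w+\theta u)$ we get
\[
r=-Sd(w+\theta u)=-S\theta\,(w-du)=S\theta\,r.
\]
Since $\theta$ raises the order in the variables, $r=0$. Thus $w=(d-\theta)u$.

For $w=\theta e_0$ we have $u=F_\theta-e_0$, which gives the first claim. By Lemma~\ref{lem:exp},
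\begin{equation}\label{eq:gauge}
(d-\theta)\circ e^b=e^b\circ(d-\hat\theta).
\end{equation}
We may therefore take $w=F_\theta-e^bF_{\hat\theta}$, whose constant term is zero.
\end{proof}

The formulas for $F_\theta$ and $U$ commute with morphisms of tori and with linear substitutions of the variables.

\subsection{Cochains vanishing on cones}

Let $\J\subset C^*(ET)$ consist of the cochains of positive degree that vanish on the image of~$S$. The contraction $S^*$ shows that $d$ is injective on~$\J$. Moreover,
\begin{equation}\label{eq:ideal}
\xi\in\J\quad\Longrightarrow\quad \xi\eta\in\J\ \text{ and }\ \xi\cup_1\eta\in\J\quad\text{for all }\eta.
\end{equation}
Indeed, both products evaluate $\xi$ only on faces containing the initial vertex, and such a face of a cone $Se$ is again a cone if its dimension is positive.

Now take $T=L$. Let $\B\,C^*(BL)$ be the bar construction and $\tau$ its canonical twisting cochain. It satisfies $d(\tau)=\tau\cup\tau$, where $\cup$ denotes the convolution product of maps. By recursion on the length of words we define
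\[
\zeta\colon\B\,C^*(BL)\to C^*(EL),\qquad \zeta(\mathbf 1)=1,\qquad \zeta=-S^*(\zeta\cup\tau)\ \text{ in positive length.}
\]
This map is natural in~$L$ and sends words of positive length to~$\J$.

\begin{lemma}\label{lem:zeta}
We have $d(\zeta)=-\zeta\cup\tau$.
\end{lemma}

\begin{proof}
Put $r=d(\zeta)+\zeta\cup\tau$. Then $r(\mathbf 1)=0$ and $dr+rd=d(r)=r\cup\tau$. Since $S^*\zeta=0$, we have $S^*d\zeta=\zeta$ in positive length, so $S^*r=0$. Hence $r=S^*dr=S^*(r\cup\tau)$, and $r=0$ by induction on the length.
\end{proof}

The $2$-simplices of $BL$ are the images of the simplices $S([x]\cdot e_0)$ with $x\in N$, so $2$-cochains on $BL$ are functions on~$N$. Let $\gamma_i$ be the cocycle given by~$\alpha_i$. The bar construction is a dg bialgebra whose product satisfies
\begin{equation}\label{eq:circ}
\tau(\mathbf a\circ[\gamma])=(-1)^{|\mathbf a|}\,\tau(\mathbf a)\cup_1\gamma\qquad\text{for }|\mathbf a|>0,
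\end{equation}
see \cite[Secs.~2, 3.1]{F:prod}. Each $[\gamma_i]$ is a primitive cycle, so
\[
\Gamma\colon H^*(L)\to\B\,C^*(BL),\qquad \alpha_{i_1}\cdots\alpha_{i_k}\mapsto[\gamma_{i_1}]\circ\dots\circ[\gamma_{i_k}]\qquad(i_1<\dots<i_k)
\]
is a morphism of dg coalgebras. For $\omega\in H^*(L)$ we write $\zeta(\omega)=\zeta(\Gamma\omega)$ and $\tau(\omega)=\tau(\Gamma\omega)$.

\begin{proposition}\label{prop:equiv}
For all $a\in C(L)$ and $\omega\in H^*(L)$ we have $a\cdot\zeta(\omega)=\zeta(\iota(a)\,\omega)$.
\end{proposition}

\begin{proof}
Fix $i$, and put $\chi=\zeta(\alpha_i)$ and $\delta\xi=\xi\cup_1\gamma_i$. Then $d\chi=-\gamma_i$. We first show that
\begin{equation}\label{eq:rec}
\zeta(\alpha_i\omega)=\chi\,\zeta(\omega)-\delta\zeta(\omega)\qquad\text{for }\omega\in\textstyle\bigwedge(\alpha_1,\dots,\alpha_{i-1}).
\end{equation}
This is clear for $\omega=1$. Call the two sides $\zeta_1(\omega)$ and $\zeta_2(\omega)$. By~\eqref{eq:circ} we have $\tau(\alpha_i\omega)=\delta\tau(\omega)$ for $|\omega|>0$, while $\tau(\alpha_i)=\gamma_i$. Lemma~\ref{lem:zeta} and \eqref{eq:hirsch} therefore give
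\begin{align*}
d\zeta_1&=\zeta_1\cup\tau-\zeta\cup\delta\tau-\zeta\gamma_i,\\
d\zeta_2&=-\gamma_i\zeta+\chi\,(\zeta\cup\tau)-(\zeta\gamma_i-\gamma_i\zeta)-\delta(\zeta\cup\tau)\\
&=\zeta_2\cup\tau-\zeta\cup\delta\tau-\zeta\gamma_i.
\end{align*}
If $\zeta_1=\zeta_2$ in degrees below $|\omega|$, it follows that $d\zeta_1(\omega)=d\zeta_2(\omega)$. Both $\zeta_1(\omega)$ and $\zeta_2(\omega)$ lie in~$\J$, the latter by~\eqref{eq:ideal}. So they are equal, which proves~\eqref{eq:rec}.

For $x\in N$, the $0$-cochain $[x]\cdot\chi$ is the constant
\[
-\pair{\chi,[x]\cdot e_0}=-\pair{d\chi,S([x]\cdot e_0)}=x^i.
\]
We now prove the proposition by induction on the degree of a monomial, the case of degree~$0$ being trivial. Write the monomial as $\alpha_i\omega$ with $\omega$ as in~\eqref{eq:rec}. Let $a=[u_1,\dots,u_k]$ with $k\ge1$, and put $\bar a=[u_2,\dots,u_k]$. By \eqref{eq:rec}, \eqref{eq:act-cup}, \eqref{eq:act-cupone} and induction,
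\begin{align*}
a\cdot\zeta(\alpha_i\omega)
&=(-1)^k\bigl(\chi\,\zeta(\iota(a)\omega)-\delta\zeta(\iota(a)\omega)\bigr)+(-1)^{k-1}u_1^i\,\zeta(\iota(\bar a)\omega)\\
&=\zeta\bigl((-1)^k\alpha_i\,\iota(a)\omega+(-1)^{k-1}u_1^i\,\iota(\bar a)\omega\bigr).
\end{align*}
The last argument is $\iota(a)(\alpha_i\omega)$. Its two summands come from the terms of~\eqref{eq:mu} with $i_1<i$ and with $i_1=i$, and the terms with $i_1>i$ contribute nothing.
\end{proof}

\section{Morphisms}\label{sec:morph}

Our setting is that of \cite[Sec.~3]{FF}. Let $P$ be a finite simplicial poset on an ordered vertex set~$V$, with ghost vertices allowed. Let $\ZZ_P=(D^2,S^1)^P$ be its moment-angle complex and $\KK\subset(S^1)^V$ a closed subgroup acting freely on it. The space $\ZZ_P/\KK$ is called a partial quotient. Let $N$ be the lattice of the torus $(S^1)^V/\KK$, and let $x_v\in N$ be the image of the basis vector $e_v\in\Z^V$. Adding ghost vertices if necessary, which does not change the quotient, we assume that the $x_v$ span~$N$.

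We have simplicial tori $T=B\Z^V$, $L=BN$ and $K=\ker(T\to L)$, as well as a coordinate subtorus $T_\sigma\subset T$ for each $\sigma\in P$. A chain on~$T$ and its image in $C(L)$ are denoted by the same letter. The Davis--Januszkiewicz space and the face ring are
\[
DJ_P=\colim_{\sigma\in P}BT_\sigma,\qquad \kk[P]=\lim_{\sigma\in P}\kk[t_v:v\in\sigma].
\]
The former maps to $BT$, hence to~$BL$. We set $t_v=0$ for ghost vertices and define $\K_P$ as in~\eqref{eq:koszul}.

A toric morphism $\phi\colon\ZZ_{P'}/\KK'\to\ZZ_P/\KK$ is given by a homomorphism $A\colon N'\to N$ and an order-preserving map $\nu\colon P'\to P$. For each $\sigma\in P'$, the map $A$ must send the cone on $\{x_{v'}:v'\in\sigma\}$ into the cone on $\{x_v:v\in\nu(\sigma)\}$. We lift $A$ to a map $e_{v'}\mapsto\sum_v a_v^{v'}e_v$ such that, for non-ghost~$v'$, the integers $a_v^{v'}$ are non-negative and vanish for $v\notin\nu(v')$. The monomials
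\begin{equation}\label{eq:monomial}
\tilde\phi(z)_v=\prod_{v'}z_{v'}^{a_v^{v'}}
\end{equation}
define a map $(M,G)^{P'}\to(M,G)^P$ of polyhedral products for any commutative topological or simplicial monoid~$M$ with a subgroup~$G$. This gives maps $T'\to T$, $DJ_{P'}\to DJ_P$ and $\ZZ_{P'}\to\ZZ_P$, and the last one induces~$\phi$.

For a chain complex~$C$ we put
\[
C\ps{P}=\lim_{\sigma\in P}C\ps{t_v:v\in\sigma}.
\]
We give $t_v$ homological degree~$-2$ and only use homogeneous elements. A cochain $\xi\in C^*(X)$ and a series $U\in C(X)\ps{P}$ then pair to an element $\pair{\xi,U}\in\kk[P]$. The series $\tilde\phi^*U\in C(X)\ps{P'}$ has as its $\sigma$-component the result of substituting $\sum_{v'\in\sigma}a_v^{v'}t_{v'}$ for $t_v$ in $U_{\nu(\sigma)}$. The same rule describes $\tilde\phi^*\colon\kk[P]\to\kk[P']$.

A smooth toric variety contains a partial quotient as a deformation retract \cite[Prop.~4.1]{F:prod}. These inclusions commute with toric morphisms, which are given by~\eqref{eq:monomial} in Cox coordinates. It is therefore enough to treat partial quotients.

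\section{The main theorem}\label{sec:main}

\subsection{Review of Franz's isomorphism}

Choose a cycle $c\in C_1(B\Z)$ representing~$1$, and let $c_v\in C_1(T_v)$ be its copy in the $v$-th circle. Put $\theta=\sum_v c_v\,t_v$, and let $\theta_\sigma$ be the partial sum over $v\in\sigma$. The torus $L$ acts on
\[
Y=EL\times_{BL}DJ_P
\]
through the first factor. The projections of $ET_\sigma$ to $EL$ and to $BT_\sigma$ define compatible equivariant maps $ET_\sigma\to Y$. The series $F_{\theta_\sigma}$ thus assemble to an element
\[
F\in C(Y)\ps{P}\qquad\text{with}\qquad(d-\theta)F=0.
\]
In this notation, Franz's formality map is $f^*\colon C^*(DJ_P)\to\kk[P]$, $g\mapsto\pair{g,F}$. It is a quasi-isomorphism of dgas that annihilates $\cup_1$-products \cite[Thm.~6.2]{F:hga}.

Write $\B_P=\B(\kk,C^*(BL),C^*(DJ_P))$ for the one-sided bar construction. The isomorphism $\Psi_{P,c}\colon H^*(\ZZ_P/\KK)\to H^*(\K_P)$ of~\cite{F:prod} is defined in two steps. The first is an isomorphism
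\begin{equation}\label{eq:first}
H^*(\ZZ_P/\KK)\cong H^*(\B_P).
\end{equation}
It is induced by the projection $EK\times_K\ZZ_P\to\ZZ_P/\KK$, by the Eilenberg--Moore map for the fibre $EK\times_K\ZZ_P$ of $ET\times_T\ZZ_P\to BL$, and by the equivalences
\[
ET\times_T\ZZ_P=\bigl((D^2)_{S^1},(S^1)_{S^1}\bigr)^P\leftarrow\bigl((D^2)_{S^1},*\bigr)^P\to(BS^1,*)^P=DJ_P
\]
over~$BT$, where subscripts denote simplicial Borel constructions. The first two maps are natural with respect to equivariant maps. The last two come from homomorphisms of commutative monoids and so commute with~\eqref{eq:monomial}. Hence \eqref{eq:first} is natural with respect to toric morphisms, and we treat it as an identification.

The second step is given by the quasi-isomorphisms
\[
\B_P\xrightarrow{\;1\otimes f^*\;}\B(\kk,C^*(BL),\kk[P])\xleftarrow{\;\Gamma\otimes1\;}\K_P,
\]
see \cite[Lemma~2.1, Prop.~6.2]{F:prod}. We rephrase it using the twisted tensor product $H^*(L)\otimes_\tau C^*(DJ_P)$. For an element $z$ of this complex put $\bar z=(1\otimes f^*)\,z\in\K_P$. Since $f^*$ kills $\cup_1$-products, $z\mapsto\bar z$ is a chain map. The finite filtration by the degree in $H^*(L)$ shows that it is a quasi-isomorphism. Consequently, every class in $H^*(\B_P)$ is represented by $(\Gamma\otimes1)\,z$ for some cocycle~$z$, and
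\begin{equation}\label{eq:Psi}
\Psi_{P,c}\bigl[(\Gamma\otimes1)\,z\bigr]=[\bar z].
\end{equation}

For general~$c$, the twisted product on $\K_P$ is defined by~\eqref{eq:star} with
\begin{equation}\label{eq:q-general}
q_{ij}=f^*(\gamma_{ij})=\sum_v\gamma_{ij}(c_v)\,t_v\qquad(i\ge j).
\end{equation}
Here $\gamma_{ii}(x)=\binom{x^i}{2}$ and $\gamma_{ij}(x)=x^ix^j$ for $i>j$, and these functions on~$N$ are extended linearly to $C_1(L)$. We allow each $\gamma_{ij}$ to be changed by an additive function $N\to\kk$, that is, by a cocycle. This has no effect on $\Psi_{P,c}$.

\subsection{The isomorphism as an evaluation map}

The cycles $c_v\in C_1(L)$ need not depend linearly on~$x_v$. The twisting terms measure this defect.

\begin{lemma}\label{lem:lambda}
There are a morphism of dgas $\lambda\colon\Lambda\to C(L)$ with $\mu\lambda=1$ and chains $p_v\in C_2(L)$ with $dp_v=\lambda(x_v)-c_v$ such that $p=\sum_v p_v\,t_v$ satisfies
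\[
p(\alpha,\beta)=Q(\beta,\alpha)\qquad\text{for all }\alpha,\beta\in H^1(L).
\]
In particular, $\iota(e^p)=1$.
\end{lemma}

\begin{proof}
For any $2$-chain $b$ we have
\begin{equation}\label{eq:polar}
\gamma_{ii}(db)=-b(\alpha_i,\alpha_i),\qquad \gamma_{ij}(db)=-b(\alpha_i,\alpha_j)-b(\alpha_j,\alpha_i)\quad(i>j).
\end{equation}
Hence all $\gamma_{ij}$ vanish on the cycles $\lambda(x_k)=[x_k]+\sum_{i\ge j}\gamma_{ij}(x_k)\,d[x_i,x_j]$. These cycles determine a morphism of dgas with $\mu\lambda=1$.

Both $\lambda(x_v)$ and $c_v$ represent~$x_v$, so their difference bounds a chain~$p_v$. By subtracting multiples of the cycles $[x_i,x_j]-[x_j,x_i]$, we arrange that $p_v(\alpha_i,\alpha_j)=0$ for $i>j$. Then \eqref{eq:polar} gives $p_v(\alpha_j,\alpha_i)=\gamma_{ij}(c_v)$ for $i\ge j$, as required. The last claim follows from Lemma~\ref{lem:exp}.
\end{proof}

Put $\ell=\sum_v\lambda(x_v)\,t_v$, and let $\epsilon\colon\K_P\to\kk[P]$ be the projection onto $H^0(L)\otimes\kk[P]$. For an $L$-space $X$ and $U\in C(X)\ps{P}$, there is a unique linear map $R_U\colon C^*(X)\to\K_P$ such that
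\[
\epsilon\,\iota(x)\,R_U\,\xi=\pair{\lambda(x)\cdot\xi,U}\qquad\text{for all }x\in\Lambda.
\]

\begin{lemma}\label{lem:R}
We have $dR_U\,\xi-R_U\,d\xi=(-1)^{|\xi|}R_{(d-\ell)U}\,\xi$.
\end{lemma}

\begin{proof}
Apply $\epsilon\,\iota(x)$ and write $\eta=\lambda(x)\cdot\xi$. By \eqref{eq:koszul} and~\eqref{eq:action},
\begin{align*}
\epsilon\,\iota(x)\,dR_U\,\xi&=-(-1)^{|x|}\pair{\ell\cdot\eta,U}=-(-1)^{|\xi|}\pair{\eta,\ell\,U},\\
\epsilon\,\iota(x)\,R_U\,d\xi&=(-1)^{|x|}\pair{d\eta,U}=-(-1)^{|\xi|}\pair{\eta,dU}.\qedhere
\end{align*}
\end{proof}

Let $W=e^pF$. Since $dp=\ell-\theta$, formula~\eqref{eq:gauge} gives $(d-\ell)W=0$, so $R_W$ is a chain map. By Lemma~\ref{lem:zeta} we also have a chain map
\[
Z\colon\B_P\to C^*(Y),\qquad\mathbf a\otimes g\mapsto\zeta(\mathbf a)\,g,
\]
which is natural with respect to toric morphisms.

\begin{proposition}\label{prop:eval}
Let $z\in H^*(L)\otimes_\tau C^*(DJ_P)$ and $\xi=Z(\Gamma\otimes1)\,z$. Then
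\begin{equation}\label{eq:eval}
\pair{a\cdot\xi,F}=\epsilon\,\iota(a)\,\bar z\qquad\text{for all }a\in C(L).
\end{equation}
Moreover, $\Psi_{P,c}$ is induced by the chain map $R_WZ$.
\end{proposition}

\begin{proof}
We may assume $z=\omega\otimes g$. As $L$ acts trivially on $DJ_P$, formula~\eqref{eq:act-cup} and Proposition~\ref{prop:equiv} give $a\cdot\xi=\zeta(\iota(a)\omega)\,g$. If $\iota(a)\omega$ has positive degree, then the pull-back of this cochain to $ET_\sigma$ lies in~$\J$ by~\eqref{eq:ideal}, so it vanishes on $F_{\theta_\sigma}$. If $\iota(a)\omega$ is a scalar, then \eqref{eq:eval} is the definition of~$f^*$. This proves the first claim. It implies
\[
\epsilon\,\iota(x)\,R_W\,\xi=\pair{\lambda(x)\,e^p\cdot\xi,F}=\epsilon\,\iota(x)\,\iota(e^p)\,\bar z=\epsilon\,\iota(x)\,\bar z
\]
for all $x\in\Lambda$. Thus $R_W\,\xi=\bar z$, and the second claim follows from~\eqref{eq:Psi}.
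\end{proof}

\subsection{The map induced by a toric morphism}

Let $\phi$ be a toric morphism as in Section~\ref{sec:morph}. We mark the data for its domain with a prime. The bases, the cycles $c$ and~$c'$, and the functions $\gamma_{ij}$ and~$\gamma'_{ij}$ may be chosen independently. For each non-ghost vertex~$v'$, pick any $b_{v'}\in C_2(T_{\nu(v')})$ with
\begin{equation}\label{eq:b}
db_{v'}=\tilde\phi_*c'_{v'}-\sum_v a_v^{v'}c_v.
\end{equation}
This is possible because the two cycles on the right are homologous. Put
\begin{equation}\label{eq:qhat-general}
b=\sum_{v'}b_{v'}\,t_{v'},\qquad\hat q_{ij}=b(\alpha_i,\alpha_j)\quad(i>j).
\end{equation}
These are the elements appearing in \cite[Lemma~6.3]{FF}. We define $\Xi$ and $\hat\Xi$ by \eqref{eq:Xi} and~\eqref{eq:Xihat}, using \eqref{eq:q-general} and~\eqref{eq:qhat-general}. The next lemma is Wick's formula for products in a Clifford algebra.

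\begin{lemma}\label{lem:wick}
We have $\hat\Xi=(\phi^*\otimes1)\circ\iota(e^{\phi_*p'+b})\circ(1\otimes\tilde\phi^*)$, and this is a chain map.
\end{lemma}

\begin{proof}
Put $E=\iota(e^{\phi_*p'})$. By Lemma~\ref{lem:exp}, the formula follows once we show $\Xi=\phi^*E$. For $\alpha\in H^1(L')$, let $\partial_\alpha$ be the contraction of $\K_{P'}$ with $Q'(\alpha,-)$. The operator $\eta\mapsto\alpha\eta+\partial_\alpha\eta$ has square $Q'(\alpha,\alpha)$. Applied to~$1$, an ordered product of the operators for distinct basis elements gives the corresponding ordered monomial. Hence $\alpha*\eta=\alpha\eta+\partial_\alpha\eta$, which is Chevalley's description of Clifford multiplication.

By Lemmas~\ref{lem:exp} and~\ref{lem:lambda},
\[
E=\prod_{i>j}\bigl(1+Q'(\phi^*\alpha_j,\phi^*\alpha_i)\,\iota(x_i)\,\iota(x_j)\bigr).
\]
If $\omega$ involves only the $\alpha_i$ with $i>j$, then so does $E\omega$, and
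\[
E(\alpha_j\omega)=\alpha_j\,E\omega+\sum_{i>j}Q'(\phi^*\alpha_j,\phi^*\alpha_i)\,\iota(x_i)\,E\omega.
\]
Applying $\phi^*$, we get $\phi^*E(\alpha_j\omega)=\phi^*(\alpha_j)*\phi^*E\omega$. So $\Xi=\phi^*E$ by induction.

Finally, give $H^*(L)\otimes\kk[P']$ the differential $-\sum_{v'}\iota(Ax_{v'})\otimes t_{v'}$. Then each of the three factors of $\hat\Xi$ is a chain map.
\end{proof}

\begin{theorem}\label{thm:main}
For any toric morphism and any choices as above, the following diagram commutes.
\[
\begin{tikzcd}[column sep=large]
H^*(\ZZ_P/\KK)\arrow[r,"\phi^*"]\arrow[d,"{\Psi_{P,c}}"'] & H^*(\ZZ_{P'}/\KK')\arrow[d,"{\Psi_{P',c'}}"]\\
H^*(\K_P)\arrow[r,"H^*(\hat\Xi)"] & H^*(\K_{P'})
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Let $L'$ act on $Y$ through~$L$, so that the induced map $\phi\colon Y'\to Y$ is equivariant. Represent a given class by $(\Gamma\otimes1)\,z$ as in~\eqref{eq:Psi}, and let $\xi=Z(\Gamma\otimes1)\,z$. By Proposition~\ref{prop:eval} for $P'$ and the naturality of~$Z$, the image of this class under $\Psi_{P',c'}\,\phi^*$ is represented by
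\[
R'_{W'}(\phi^*\xi)=R'_{\phi_*W'}\,\xi,\qquad\text{where}\quad\phi_*W'=e^{\phi_*p'}\,\phi_*F'.
\]

For $\sigma\in P'$, the $\sigma$-components of $\phi_*F'$ and of $\tilde\phi^*F$ come from the series $F_{\check\theta}$ and $F_{\hat\theta}$ on $ET_{\nu(\sigma)}$, where
\[
\check\theta=\sum_{v'\in\sigma}\tilde\phi_*(c'_{v'})\,t_{v'},\qquad\hat\theta=\sum_{v'\in\sigma}\sum_v a_v^{v'}c_v\,t_{v'}.
\]
Lemma~\ref{lem:F} applies by~\eqref{eq:b}, and the series it provides are compatible as $\sigma$ varies. We obtain $U\in C(Y)\ps{P'}$ with $\phi_*F'-e^b\,\tilde\phi^*F=(d-\phi_*\theta')\,U$. Multiplying by $e^{\phi_*p'}$ and using~\eqref{eq:gauge}, we find
\[
\phi_*W'-\hat W=(d-\phi_*\ell')\bigl(e^{\phi_*p'}U\bigr),\qquad\text{where}\quad\hat W=e^{\phi_*p'+b}\,\tilde\phi^*F.
\]
Since $\xi$ is a cocycle, Lemma~\ref{lem:R} shows that $R'_{\phi_*W'}\,\xi$ is cohomologous to $R'_{\hat W}\,\xi$.

It remains to evaluate the latter. For $x'\in\Lambda'$ we have $\mu\,\phi_*\lambda'(x')=\phi_*x'$, because both sides are multiplicative and agree in degree~$1$. By \eqref{eq:eval} and Lemma~\ref{lem:wick},
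\begin{align*}
\epsilon\,\iota(x')\,R'_{\hat W}\,\xi
&=\bigl\langle\phi_*\lambda'(x')\,e^{\phi_*p'+b}\cdot\xi,\ \tilde\phi^*F\bigr\rangle\\
&=\epsilon\,\iota(\phi_*x')\,\iota(e^{\phi_*p'+b})\,(1\otimes\tilde\phi^*)\,\bar z
=\epsilon\,\iota(x')\,\hat\Xi(\bar z).
\end{align*}
Hence $R'_{\hat W}\,\xi=\hat\Xi(\bar z)$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{General coefficients}\label{sec:general}

The isomorphism $\Psi_\Sigma$ belongs to the cycle $c=[1]$, for which \eqref{eq:q-general} becomes~\eqref{eq:q}. Take $c=c'=[1]$. For a non-ghost vertex $v'$ write
\[
\sum_v a_v^{v'}e_v=e_{v_1}+\dots+e_{v_m}\qquad\text{with }v_1\le\dots\le v_m,
\]
and set
\[
b_{v'}=-\sum_{k=2}^m\bigl[e_{v_1}+\dots+e_{v_{k-1}},\,e_{v_k}\bigr].
\]
The boundary of this chain telescopes to the right-hand side of~\eqref{eq:b}. Moreover, $b_{v'}(\alpha_i,\alpha_j)=-\sum_{k<l}x_{v_k}^i\,x_{v_l}^j$, so \eqref{eq:qhat-general} becomes~\eqref{eq:qhat}. Theorem~\ref{thm:main} now gives Theorem~\ref{thm:general} and its analogue for partial quotients.

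\subsection{The case where $2$ is invertible}

The isomorphism $\tilde\Psi_\Sigma$ belongs to the cycle $\tilde c=\frac12([1]-[-1])$. Take $c=c'=\tilde c$, and choose $\gamma'_{ii}(x)=\frac12(x^i)^2$ and $\gamma'_{ij}(x)=x^ix^j$. These functions are even, so all $q'_{ij}$ vanish and $\Xi=\phi^*\otimes1$.

Let $b_{v'}$ be as in Section~\ref{sec:general}, and let $b_{v'}^-$ be its image under the inversion of~$T$. Then $\frac12(b_{v'}-b_{v'}^-)$ satisfies~\eqref{eq:b} for the new cycles. Since $b_{v'}^-(\alpha,\beta)=b_{v'}(\alpha,\beta)$, all $\hat q_{ij}$ vanish as well. Thus $\hat\Xi=\phi^*\otimes\tilde\phi^*$, and Theorem~\ref{thm:main} gives Theorem~\ref{thm:two} and its analogue for partial quotients.

\begin{remark}
Now take $\phi$ to be the identity, $c=[1]$, $c'=\tilde c$ and $b_v=-\frac12[e_v,-e_v]$. Theorem~\ref{thm:main} shows that $\tilde\Psi_\Sigma\,\Psi_\Sigma^{-1}$ is induced by $\prod_{i>j}\bigl(1+\frac12\,q_{ij}\,\iota(x_i)\,\iota(x_j)\bigr)$. This product should replace its linear part in \cite[Sec.~7.4]{FF}.
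\end{remark}

\subsection{The higher terms are needed}

\begin{example}\label{ex:counter}
Let $\kk=\Z$. As in \cite[Ex.~6.2]{FF}, let $X\cong(\mathbb C^\times)^2\times\mathbb{CP}^1$ be given by the two rays through $\pm(1,1,1)$, with variables $t_+$ and~$t_-$. The cohomology of its Koszul complex is the exterior algebra on $\alpha_1-\alpha_3$ and $\alpha_2-\alpha_3$, tensored with $\Z[t]/(t^2)$, where $t=[t_+]=[t_-]$. We have $q_{ij}=t_++t_-$ for $i>j$. For the cocycle $\omega=(\alpha_1-\alpha_3)(\alpha_2-\alpha_3)$ this gives
\[
\sum_{i>j}q_{ij}\,\iota(x_i)\,\iota(x_j)\,\omega=t_++t_-,
\]
which represents~$2t$.

Consider $X\times X$ with the product basis. Its Koszul complex is the tensor square of the previous one, and $q_{ij}=0$ if $i$ and $j$ belong to different factors. The classes
\[
y=[\omega]\otimes[\omega],\qquad s=t\otimes[\omega]+[\omega]\otimes t,\qquad u=t\otimes t
\]
are linearly independent. Let $\phi_r$ be the $r$-th power map of $X\times X$, given by $A=r\cdot\mathrm{id}$. Then $\hat q_{ij}=-\binom r2q_{ij}$, and $\Xi\circ(1\otimes\tilde\phi_r^*)$ is multiplication by $r^{k+l}$ in exterior degree~$k$ and polynomial degree~$l$.

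Let $\Theta_r$ be the map in cohomology obtained by using \eqref{eq:linear} in place of the product in~\eqref{eq:Xihat}. Then
\[
\Theta_r(y)=r^4\,y-r^3(r-1)\,s,\qquad\Theta_r(s)=r^3\,s-2r^2(r-1)\,u.
\]
It follows that
\[
\Theta_4(y)=256\,y-192\,s,\qquad\Theta_2\,\Theta_2(y)=256\,y-192\,s+64\,u.
\]
But $\phi_4=\phi_2\circ\phi_2$. So no isomorphism between $H^*(X\times X)$ and the torsion product identifies $\phi_r^*$ with $\Theta_r$ for all~$r$.

Theorem~\ref{thm:general} adds the term $r^2(r-1)^2\,u$ to the image of~$y$. With it, both computations give $256\,y-192\,s+144\,u$. This term lowers the exterior degree by four, so no other choice of the $\hat q_{ij}$ in~\eqref{eq:linear} could produce it.
\end{example}

\begin{remark}
The discrepancy can be traced to \cite[Lemma~4.3]{FF}, whose notation we use in this remark. The proof applies the recursion defining $H$ to $x_i\,d(ay)$, although $d(ay)$ may involve generators $x_j$ with $j\ge i$. A direct computation gives
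\[
(dH+Hd)(x_1y_2)=(\tilde F-F)(x_1y_2)+d(b_1b_2)\cdot e_0,
\]
so $H$ is not a homotopy in general. The product $b_1b_2$ is one of the quadratic coefficients of the series $e^b$ in Lemma~\ref{lem:F}.
\end{remark}

\end{document}
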